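# A one-profile proof of Terao's impossibility theorem for hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terao generalized Arrow's theorem by showing that every admissible map on the chambers of an indecomposable real central arrangement with at least three hyperplanes is a projection. We prove this with one lemma of elementary linear algebra and one explicit profile. The proof needs no neutrality lemma, winning coalitions, chamber count, induction or topology. We also recover the rest of Terao's classification, and show that the same argument works without the Pareto condition.

## 1. The theorem

Let $\mathcal A=\{H_1,\dots,H_n\}$ be a nonempty set of distinct hyperplanes $H_j=\ker\alpha_j$ through the origin of $\mathbb R^\ell$. Its rank $r(\mathcal A)$ is the dimension of the span of the linear forms $\alpha_j$. We write $\mathcal A=\mathcal A_1\uplus\dots\uplus\mathcal A_q$ for a partition into nonempty parts whose ranks add up to $r(\mathcal A)$. The arrangement is *indecomposable* if it has no such partition into two parts.

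Let $\mathrm{Ch}=\mathrm{Ch}(\mathcal A)$ be the set of chambers, the connected components of $\mathbb R^\ell\setminus\bigcup_j H_j$. Let $\epsilon_j(C)\in\{\pm1\}$ be the sign of $\alpha_j$ on the chamber $C$. A chamber is determined by its signs.

Fix $m\ge1$. We call $1,\dots,m$ *voters* and the elements of $\mathrm{Ch}^m$ *profiles*. A map $\Phi:\mathrm{Ch}^m\to\mathrm{Ch}$ is *admissible* if there are functions $f_j:\{\pm1\}^m\to\{\pm1\}$, for $1\le j\le n$, satisfying independence,

$$
\epsilon_j\bigl(\Phi(C_1,\dots,C_m)\bigr)=f_j\bigl(\epsilon_j(C_1),\dots,\epsilon_j(C_m)\bigr)\quad\text{for every profile},\tag{I}
$$

and the Pareto condition,

$$
f_j(s,\dots,s)=s\quad\text{for }s=\pm1.\tag{P}
$$

This is Definition 1.1 of [8], whose maps are $\varphi_j^+(x)=f_j(x)$ and $\varphi_j^-(x)=-f_j(-x)$.

We may rescale the forms $\alpha_j$ by any nonzero real numbers. A negative factor replaces $f_j(x)$ by $-f_j(-x)$. This preserves (P) and does not change the set of variables on which $f_j$ depends.

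**Theorem 1** (Terao [8, Theorem 1.5(2)]). *If $\mathcal A$ is indecomposable and $n\ge3$, then every admissible map is a projection: there is a voter $h$ such that $\Phi(C_1,\dots,C_m)=C_h$ for every profile.*

For the braid arrangement this is Arrow's theorem [1] for strict preferences.

### Previous proofs

Terao's proof [8] has five stages.

1. Indecomposability is translated into connectivity of a graph defined by circuits, that is, minimal dependent sets (Lemma 2.1).
2. The chambers of a circuit are counted with the Poincaré polynomial and Zaslavsky's theorem (Lemma 3.3).
3. One family of profiles proves *neutrality*: all the $\varphi_j^\pm$ coincide (Lemma 3.4).
4. A second family proves that the winning coalitions are closed under intersection (Lemma 3.5).
5. A dictator is extracted from the resulting ultrafilter.

Okura [7] gave a topological proof using nerve theorems and homology.

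The theorem can also be reached through more general results. Dokow and Holzman [3] characterized the sets of binary vectors for which Arrow's conclusion holds. Filmus [4] classified the aggregators of all symmetric Boolean predicates, by an induction on the number of voters followed by a case analysis. His result covers the "not all equal" predicate, which describes a single circuit. A self-contained proof by either route must include a proof of the general result, or of the case needed.

For three alternatives, that is, three lines in a plane, a very short argument is known. Barberà [2] showed that two different voters cannot be pivotal for two different pairs of alternatives. Mossel gave the Boolean form of this argument in [5, Theorem 2.4] and [6, Proposition 3.1].

### What is new

The contribution is the proof in Section 2. It takes its central idea from Barberà and Mossel, but their lemma does not apply directly, because an indecomposable arrangement may contain no three dependent hyperplanes. The arrangement defined by $t_1,\ t_2,\ t_3,\ t_1+t_2+t_3$ in $\mathbb R^3$ is an example. Two observations close the gap.

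- Colouring each hyperplane by a pivotal voter reduces the theorem to one circuit that carries two colours. Such a circuit comes directly from the definition of indecomposability.
- Barberà's profile extends to a circuit of any length. We first make three outcomes agree, and only then give their common sign to every voter on the remaining hyperplanes.

Stages 1 and 2 become the lemma below, and a single profile replaces stages 3–5. To my knowledge this proof of Theorem 1 has not appeared before. No result from the references is used in it.

## 2. The proof

**Lemma.** *Let $\mathcal A$ be indecomposable, and colour its hyperplanes, not all alike. After renumbering the hyperplanes and rescaling their forms, $H_1$ and $H_2$ have different colours, and for some $k\ge3$*

$$
\bigl\{(\epsilon_1(C),\dots,\epsilon_k(C)) : C\in\mathrm{Ch}\bigr\}
=\{\text{nonconstant vectors in }\{\pm1\}^k\}.\tag{$*$}
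$$

*Proof.* Split the forms into one colour class and the rest, and choose a maximal independent subset of each part. By indecomposability these two subsets together have more than $r(\mathcal A)$ elements. Their union therefore contains a minimal dependent set $\{\alpha_1,\dots,\alpha_k\}$. This set meets both parts, so we may number it so that $H_1$ and $H_2$ have different colours. No two forms are proportional, so $k\ge3$.

By minimality, these $k$ forms have rank $k-1$ and satisfy a linear relation with no zero coefficient. Rescale them so that $\alpha_1+\dots+\alpha_k=0$. The image of $(\alpha_1,\dots,\alpha_k):\mathbb R^\ell\to\mathbb R^k$ is then the hyperplane $t_1+\dots+t_k=0$. This hyperplane meets exactly those open orthants whose sign vectors are nonconstant. The preimage of each such orthant is open and nonempty, so it meets a chamber. ∎

*Proof of Theorem 1.* Call voter $a$ *pivotal* for $H_j$ if, at some $x\in\{\pm1\}^m$, changing $x_a$ changes $f_j(x)$. Each $f_j$ is nonconstant, so each hyperplane has a pivotal voter.

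Suppose that at least two voters occur as pivotal voters. Colour each hyperplane by one of its pivotal voters. We can arrange that the colours are not all alike: if they are, recolour one hyperplane for which another voter is pivotal. Apply the Lemma. We obtain voters $a\ne b$ and vectors $x,y\in\{\pm1\}^m$ such that $a$ is pivotal for $H_1$ at $x$, and $b$ is pivotal for $H_2$ at $y$. Put

$$
z_a=-y_a,\qquad z_i=-x_i\quad(i\ne a),\qquad s=f_3(z).
$$

These equations involve neither $x_a$ nor $y_b$. Changing those two entries if necessary, we may therefore assume that $f_1(x)=f_2(y)=s$.

For each voter $i$, the vector

$$
(x_i,\ y_i,\ z_i,\ \underbrace{s,\dots,s}_{k-3})
$$

is nonconstant, because $z_i$ is opposite to $x_i$ or to $y_i$. By $(*)$, some chamber $C_i$ has these signs on $H_1,\dots,H_k$. By (I) and (P), the signs of $\Phi(C_1,\dots,C_m)$ on $H_1,\dots,H_k$ are

$$
\bigl(f_1(x),f_2(y),f_3(z),s,\dots,s\bigr)=(s,\dots,s).
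$$

This contradicts $(*)$.

So only one voter $h$ is ever pivotal. Changing the other entries one at a time gives $f_j(x)=f_j(x_h,\dots,x_h)=x_h$ for all $j$ and $x$. Hence $\Phi(C_1,\dots,C_m)$ always has the same signs as $C_h$, and so equals $C_h$. ∎

## 3. The rest of Terao's classification

We now prove the remaining main statements of [8]: Theorem 1.5(1), Theorem 1.4, and Corollaries 1.6 and 1.7. Write $AM(\mathcal A,m)$ for the set of admissible maps.

Repeated splitting decomposes any arrangement into indecomposable parts. In any decomposition the spans of the parts form a direct sum, so each indecomposable subarrangement lies inside one part. Two decompositions into indecomposable parts therefore refine each other, and so coincide. No indecomposable part has exactly two elements, since two distinct hyperplanes have independent forms.

**Theorem 2** (Terao).

1. *If $n=1$, the admissible maps are exactly the maps with $\Phi(C,\dots,C)=C$ for both chambers $C$.*
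2. *If $\mathcal A=\mathcal A_1\uplus\dots\uplus\mathcal A_q$, then restricting the family $(f_j)$ to the parts gives a bijection*
$$AM(\mathcal A,m)\simeq AM(\mathcal A_1,m)\times\dots\times AM(\mathcal A_q,m).$$
3. *If $\mathcal A$ has $c$ indecomposable parts of size one and $d$ of size at least three, then*
$$|AM(\mathcal A,m)|=2^{c(2^m-2)}\,m^d.$$
4. *Every admissible map is a projection if and only if $m=1$, or $\mathcal A$ is indecomposable with $n\ge3$.*

*Proof.* (1) Here $\epsilon_1$ is a bijection. So (I) imposes no restriction, and (P) is the stated condition.

(2) Identify chambers with their sign vectors. Let $L=(\alpha_1,\dots,\alpha_n):\mathbb R^\ell\to\mathbb R^n$, and let $L_p$ be the corresponding map for $\mathcal A_p$. The inclusion $\operatorname{im}L\subseteq\prod_p\operatorname{im}L_p$ is an equality, because the dimensions agree. Taking the signs of the points with no zero coordinate gives

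$$\mathrm{Ch}(\mathcal A)=\prod_p\mathrm{Ch}(\mathcal A_p).$$

Each hyperplane has chambers on both sides, so (I) determines $f_j$ from $\Phi$. An admissible map is thus the same thing as a family $(f_j)$ that satisfies (P) and, applied coordinate by coordinate, sends every $m$-tuple of chambers to a chamber. A family has this property for a product of nonempty sets exactly when it has it for each factor.

(3) A part of size one has $2^{2^m-2}$ admissible maps by (1). A larger indecomposable part has exactly $m$ by Theorem 1, since the $m$ projections are admissible and distinct. Now apply (2).

(4) Every admissible map is a projection exactly when the count in (3) equals $m$. This always holds for $m=1$. For $m\ge2$ we have $2^{2^m-2}>m$, so it holds exactly when $c=0$ and $d=1$. ∎

## 4. Without the Pareto condition

The proof in Section 2 makes so little use of (P) that it gives a stronger statement. For braid arrangements this statement is the strict-preference form of Wilson's theorem [9]; see also [5]. For a single circuit it is contained in [4].

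**Theorem 3.** *Let $\mathcal A$ be indecomposable with $n\ge3$, and let $\Phi:\mathrm{Ch}^m\to\mathrm{Ch}$ satisfy* (I) *with every $f_j$ nonconstant. Then there are a voter $h$ and a sign $\eta\in\{\pm1\}$ such that $\Phi(C_1,\dots,C_m)=\eta\,C_h$ for every profile.*

*Proof.* Repeat the proof of Theorem 1 with one change. For $4\le j\le k$, choose $w^{(j)}\in\{\pm1\}^m$ with $f_j(w^{(j)})=s$, and give voter $i$ the signs

$$(x_i,y_i,z_i,w^{(4)}_i,\dots,w^{(k)}_i).$$

The first three entries are still not all equal, so the same contradiction follows. Thus only one voter $h$ is pivotal, and $f_j(x)=\eta_jx_h$ for some signs $\eta_j$. Rescaling the forms does not change these signs.

If the $\eta_j$ are not all equal, colour $H_j$ by $\eta_j$ and apply the Lemma. The vector $(\eta_1,\dots,\eta_k)$ is nonconstant, so some chamber $C$ has these signs on $H_1,\dots,H_k$. Then $\Phi(C,\dots,C)$ has sign $\eta_j^2=1$ on each of them, which contradicts $(*)$. So all the $\eta_j$ equal one sign $\eta$, as required. ∎
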